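\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{A Short Proof of Duality for the Weak Product of the Dirichlet Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW1} study two spaces,
$\D\odot\D$ and $\X$, which stand to the Dirichlet space $\D$ as $H^1$ and
$BMO$ stand to $H^2$. Their work rests on a duality theorem, Theorem 1 of
that paper, whose central assertion is the counterpart of Fefferman's
theorem. We give an elementary proof of all four of its parts. The hard
direction comes from taking the element of least norm in a convex subset of
$\D$ and applying Green's formula once.

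Section 2 has the definitions, the statement, and a comparison with earlier
proofs. The proof occupies Sections 3 and 4. Section 5 is an application: it
recovers the norm estimates of \cite[Theorem 2]{ARSW1}. We close with two
questions.

\section{Background}

Let $dA$ and $dm$ be area measure on the disk $\mathbb D$ and arc length on
the circle $\mathbb T$, each of total mass one. We write $(\cdot,\cdot)$ and
$\|\cdot\|_2$ for the inner product and norm of $L^2(dA)$. The Bergman space
$A^2$ consists of the holomorphic functions in $L^2(dA)$, and $P$ is the
orthogonal projection onto it. The Dirichlet space has the inner product
\begin{equation}\label{pair}
\langle f,g\rangle=\sum_{n\ge0}(n+1)\hat f(n)\overline{\hat g(n)}
=\int_{\mathbb T}f\bar g\,dm+\int_{\mathbb D}f'\overline{g'}\,dA ,
\end{equation}
and $\mathcal M(\D)$ is its multiplier algebra.

A holomorphic function $b$ belongs to $\X$ if $|b'|^2dA$ is a Carleson measure
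for $\D$, that is, if
\[
\|b\|_\X^2=|b(0)|^2+\sup\{\|fb'\|_2^2:\|f\|_\D\le1\}<\infty .
\]
Taking $f=1$ shows that $\X\subset\D$ and $\|b\|_{H^2}\le\|b\|_\X$. The closed
span of the polynomials in $\X$ is $\X_0$.

The spaces $\D\odot\D$ and $\partial^{-1}(\partial\D\odot\D)$ are obtained by
completion from the norms
\begin{align*}
\|h\|_\odot&=\inf\Big\{\sum\|f_j\|_\D\|g_j\|_\D: h=\sum f_jg_j\Big\},\\
\|h\|_\partial&=|h(0)|+\inf\Big\{\sum\|f_j\|_\D\|g_j\|_\D:
h'=\sum f_j'g_j\Big\},
\end{align*}
each defined on the functions having a finite representation of the indicated
kind. (The term $|h(0)|$ is there to account for constants.)

We record some routine facts about $\D\odot\D$. Since $(i+1)(j+1)\ge n+1$ when
$i+j=n$, the Cauchy--Schwarz inequality gives
\[
|\widehat{fg}(n)|^2\le\sum_{i+j=n}(i+1)(j+1)|\hat f(i)|^2|\hat g(j)|^2 .
\]
From this, and from $h=h\cdot1$,
\begin{equation}\label{incl}
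\|h\|_{H^2}\le\|h\|_\odot\le\|h\|_\D .
\end{equation}
Polynomials are dense in $\D\odot\D$ because they are dense in $\D$. The
coefficient functionals and the dilations $h_r(z)=h(rz)$, $r<1$, extend to
contractions on the completion. By density we have $h_r=\sum\hat h(n)r^nz^n$
and $h_r\to h$ there. Hence an element of the completion is determined by its
coefficients, and $\D\odot\D$ is a space of holomorphic functions.

Here is the theorem. The dualities refer to the pairing (\ref{pair}), and the
equalities hold with equivalence of norms.

\begin{theorem}[{\cite[Theorem 1]{ARSW1}}]\label{main}\
\begin{enumerate}
\item $\X_0^*=\D\odot\D$,
\item $(\D\odot\D)^*=\X$,
\item $\mathcal M(\D)=H^\infty\cap\X$,
\item $\D\odot\D=\partial^{-1}(\partial\D\odot\D)$.
\end{enumerate}
\end{theorem}

In \cite{ARSW1} this is assembled from several sources. Part (3) is due to
Stegenga \cite{S}. The dual of $\partial^{-1}(\partial\D\odot\D)$ was found,
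in various forms, by Coifman and Murai \cite{CM}, Tolokonnikov \cite{To}, and
Rochberg and Wu \cite{RW}, and its predual by Wu \cite{W}. The deep part is
(2), and (1) and (4) are deduced from it. The original proof of (2), in
\cite{ARSW2}, verifies Stegenga's capacitary condition for $|b'|^2dA$. It uses
condensers on trees, enlargements of sets, and holomorphic approximations to
capacitary extremals. Cascante and Ortega \cite{CO} gave a second proof, guided
by the theorem of Maz'ya and Verbitsky \cite{MV} on Schr\"odinger forms.
Richter and Sundberg \cite{RS} related $\D\odot\D$ to its harmonic counterpart,
and showed that the dual of that space can be obtained from the results of
\cite{MV}.

We go in the opposite order. We prove (4) first, by factoring the primitive of
$f'g$, and then deduce (2). No capacities, trees or weighted norm inequalities
appear, and we need no characterization of Carleson measures.

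Several ideas are borrowed. Dividing a test function by a potential, and
controlling the quotient with an inequality of Hardy type, is the strategy of
\cite{MV}, where the divisor is a power of the equilibrium potential of a set.
Majorants of least energy, and the fact that taking absolute values lowers
energy, are classical; see \cite{BD}. Holomorphic majorants of other kinds are
applied to weak products in \cite{AHMR} and \cite{JM}, and the latter shows
that each element of $\D\odot\D$ is a single product. Our contribution is to
divide by a least norm holomorphic majorant of the factor itself, and to note
that its extremal property is enough to bound the quotient. The arguments of
Section 4 are of a known kind and are included to make the proof complete.

\section{Factorization}

\begin{proposition}\label{factor}
Suppose $f\in\D$, $k\in A^2$, $h'=fk$ and $h(0)=0$. Then $h=Gu$ with
$G,u\in\D$ and
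\[
\|G\|_\D\|u\|_\D\le16\,\|f\|_\D\|k\|_2 .
\]
\end{proposition}

The factor $G$ will satisfy
\begin{equation}\label{pos}
\re G>0\quad\text{and}\quad\re(G+4zG')\ge0\quad\text{in }\mathbb D .
\end{equation}
The first lemma produces such a function and the second divides by it.

\begin{lemma}\label{major}
For each nonzero $f\in\D$ there is a $G\in\D$ satisfying (\ref{pos}), with
$|f|\le\re G$ and $\|G\|_\D^2\le8\|f\|_\D^2$.
\end{lemma}

\begin{proof}
Give $\D$ the equivalent inner product
$[F,G]=\sum(4n+1)\hat F(n)\overline{\hat G(n)}$ and consider the closed convex
set
\[
K=\{F\in\D:\re F\ge|f|\text{ in }\mathbb D\}.
\]
To find a member of $K$ we use Douglas's formula
\[
\sum_{n\in\mathbb Z}|n||\hat\varphi(n)|^2=\int_{\mathbb T}\int_{\mathbb T}
\frac{|\varphi(\xi\eta)-\varphi(\xi)|^2}{|\eta-1|^2}\,dm(\xi)\,dm(\eta),
\qquad\varphi\in L^2(\mathbb T),
\]
which is Parseval's identity applied in each variable. It shows that the left
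side is no larger for $\varphi=|f|$ than for $\varphi=f$. Take $\varphi=|f|$
and $F=\hat\varphi(0)+2\sum_{n\ge1}\hat\varphi(n)z^n$. Then
\[
[F,F]\le2\sum_{n\in\mathbb Z}(4|n|+1)|\hat\varphi(n)|^2\le2[f,f]
\le8\|f\|_\D^2 .
\]
Also $\re F$ is the Poisson integral of $|f|$, so $F\in K$.

Let $G$ be the element of $K$ minimizing $[G,G]$. Then
$\|G\|_\D^2\le[G,G]\le8\|f\|_\D^2$, and $\re G>0$ by the minimum principle. For
$w\in\mathbb D$ the function $s_w(z)=(1-\bar wz)^{-1}$ has positive real part,
so $G+ts_w\in K$ for all $t>0$. By minimality
\[
0\le\re[G,s_w]=\re\big(G(w)+4wG'(w)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{divide}
If $G$ and $h$ are holomorphic in $\mathbb D$, $G$ satisfies (\ref{pos}), and
$h(0)=0$, then
\[
\|(h/G)'\|_2\le4\,\|h'/G\|_2 .
\]
\end{lemma}

\begin{proof}
Replacing $G,h$ by $G_r,h_r$ preserves the hypotheses and replaces both
integrals by the integrals over $r\mathbb D$. So we may assume that $G$ and $h$
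are holomorphic, and $U=\re G$ is positive, in a neighborhood of
$\overline{\mathbb D}$. Put
\[
u=h/G,\qquad v=uG'/U .
\]
We have $|\nabla U|=|G'|$ and
$\nabla|u|^2\cdot\nabla U=2\re(u'\,\overline{uG'})$, and hence
\[
\nabla\big(|u|^2/U\big)\cdot\nabla U=2\re(u'\bar v)-|v|^2 .
\]
Now $U$ is harmonic, and (\ref{pos}) says that $\partial_rU\ge-U/4$ on
$\mathbb T$. Green's formula therefore gives
\begin{equation}\label{green}
2\re(u',v)-\|v\|_2^2=2\int_{\mathbb T}|u|^2\,\frac{\partial_rU}{U}\,dm
\ge-\tfrac12\|u\|_{H^2}^2 .
\end{equation}
Write $u'=a-p$, where $a=h'/G$ and $p=uG'/G=(U/G)v$. Since
$\re(U/G)=|U/G|^2$, we have $\re(p,v)=\|p\|_2^2$. Thus (\ref{green}) yields
\[
2\|p\|_2^2\le2\re(a,v)-\|v\|_2^2+\tfrac12\|u\|_{H^2}^2
\le\|a\|_2^2+\tfrac12\|u'\|_2^2 ,
\]
where $\|u\|_{H^2}\le\|u'\|_2$ because $u(0)=0$. It follows that
\[
\|u'\|_2\le\|a\|_2+\|p\|_2\le2\|a\|_2+\tfrac12\|u'\|_2 ,
\]
and so $\|u'\|_2\le4\|a\|_2$.
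\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}]
We may assume $f\ne0$. Take $G$ from Lemma \ref{major} and let $u=h/G$. Since
$|h'/G|\le|k|$, Lemma \ref{divide} gives
$\|u\|_\D^2\le2\|u'\|_2^2\le32\|k\|_2^2$. Multiply this by
$\|G\|_\D^2\le8\|f\|_\D^2$.
\end{proof}

\section{Duality}

We need one more estimate. It expresses the known fact that the Hankel operator
on $A^2$ with symbol $\bar f$ has Hilbert--Schmidt norm $\|f'\|_2$; see
\cite{AFP}.

\begin{lemma}\label{hs}
If $f$ is a polynomial and $g\in A^2$, then
$\|(I-P)(\bar fg)\|_2\le\|f'\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
The functions $e_j=\sqrt{j+1}\,z^j$ form an orthonormal basis of $A^2$, and
$z^ne_j=\sqrt{t_{n,j}}\,e_{j+n}$ with $t_{n,j}=(j+1)/(j+n+1)$. Setting
$t_{n,j}=0$ for $j<0$, we get
\[
\|(I-P)(\bar fe_j)\|_2^2=\|fe_j\|_2^2-\sum_i|(e_j,fe_i)|^2
=\sum_n|\hat f(n)|^2(t_{n,j}-t_{n,j-n}).
\]
Since $t_{n,j}\to1$ as $j\to\infty$, the sum over $j$ telescopes to
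$\sum n|\hat f(n)|^2=\|f'\|_2^2$. The operator norm is at most the
Hilbert--Schmidt norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (4). The product rule and (\ref{incl}) give
$\|h\|_\partial\le3\|h\|_\odot$. Proposition \ref{factor}, applied to each term
of $h'=\sum f_j'g_j$, gives $\|h\|_\odot\le16\|h\|_\partial$. So the two normed
spaces agree, and so do their completions.

Next we prove (2). Let $b\in\X$. For $f,g\in\D$ the integrals in (\ref{pair})
that define $\langle fg,b\rangle$ converge absolutely, and
\[
|\langle fg,b\rangle|\le\|fg\|_{H^2}\|b\|_{H^2}+\|f'\|_2\|gb'\|_2
+\|g'\|_2\|fb'\|_2\le3\|b\|_\X\|f\|_\D\|g\|_\D .
\]
Hence $\langle\cdot,b\rangle$ extends to a functional on $\D\odot\D$ of norm at
most $3\|b\|_\X$.

Conversely, let $\Lambda$ be a functional of norm one on $\D\odot\D$. By
(\ref{incl}) there is a unique $b\in\D$ with $\Lambda=\langle\cdot,b\rangle$ on
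the dense subspace $\D$, and $\|b\|_\D\le1$. Given a polynomial $f$ with
$\|f\|_\D\le1$, set
\[
k=P(\bar fb'),\qquad h(z)=\int_0^zf(w)k(w)\,dw .
\]
Then $h\in\D$, and by (\ref{incl}) and Proposition \ref{factor},
\[
\|k\|_2^2=(k,\bar fb')=(h',b')=\Lambda(h)-\int_{\mathbb T}h\bar b\,dm
\le2\|h\|_\odot\le32\|k\|_2 .
\]
Together with Lemma \ref{hs} this gives
\[
\|fb'\|_2^2=\|k\|_2^2+\|(I-P)(\bar fb')\|_2^2\le32^2+1 .
\]
By Fatou's lemma the same bound holds on the whole unit ball of $\D$. Thus
$b\in\X$ and $\|b\|_\X\le33$, which proves (2). In terms of the Hankel form
$T_b(f,g)=\langle fg,b\rangle$, whose norm is that of the functional, we have
shown
\begin{equation}\label{norms}
\tfrac1{33}\|b\|_\X\le\|T_b\|\le3\|b\|_\X .
\end{equation}

Part (1) follows by the usual trace duality argument; compare \cite{AHMR}. Each
$h\in\D\odot\D$ defines a conjugate linear functional $\langle h,\cdot\rangle$
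on $\X_0$ of norm at most $3\|h\|_\odot$, and its values on the monomials
determine $h$. Now let $\lambda$ be any bounded conjugate linear functional on
$\X_0$. The form $T_b$ has finite rank when $b$ is a polynomial, so it is
compact when $b\in\X_0$. By (\ref{norms}) and the Hahn--Banach theorem,
$T_b\mapsto\lambda(b)$ extends to a linear functional, of norm at most
$33\|\lambda\|$, on all compact bilinear forms on $\D$. The dual of the compact
operators is the trace class, so there are $f_j,g_j\in\D$ with
\[
\lambda(b)=\sum_{j=1}^\infty T_b(f_j,g_j),\qquad
\sum_{j=1}^\infty\|f_j\|_\D\|g_j\|_\D\le33\|\lambda\| .
\]
Then $h=\sum f_jg_j$ converges in $\D\odot\D$, has norm at most
$33\|\lambda\|$, and represents $\lambda$.

Finally we prove (3). A multiplier $b$ is bounded, because the reproducing
kernel at $\zeta$ is an eigenvector of the adjoint of multiplication by $b$,
with eigenvalue $\overline{b(\zeta)}$. For bounded $b$, both $\|bf\|_{H^2}$ and
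$\|bf'\|_2$ are at most $\|b\|_\infty\|f\|_\D$. Since $(bf)'=bf'+fb'$, such a
$b$ is a multiplier exactly when $b\in\X$, and the multiplier norm is
comparable to $\|b\|_\infty+\|b\|_\X$.
\end{proof}

\section{Size}

The tools of Section 3 also shorten the proof of the norm estimates in
\cite{ARSW1}. Proposition \ref{factor} replaces the dyadic computations there,
and (\ref{green}) replaces an appeal to the theory of Carleson measures. The
uses of duality, and the function $H$, are taken from that paper.

Write $\delta=1-|\zeta|^2$ and $L=L(\zeta)=1+\log(1/\delta)$. Let
$\beta=\log\frac{1+\rho}{1-\rho}$ be the hyperbolic distance, where
$\rho=|\zeta_1-\zeta_2|/|1-\bar\zeta_1\zeta_2|$. Let $k_\zeta$ be the
reproducing kernel of $\D$, and let $d_\zeta=\bar\partial_\zeta k_\zeta$, so
that $\langle f,d_\zeta\rangle=f'(\zeta)$. Fix $\theta>0$ and put
\[
B_\zeta(z)=\Big(\frac{\delta}{1-\bar\zeta z}\Big)^\theta,\qquad
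H(z)=\int_{1/2}^1\log\Big(\frac1{1-zx}\Big)\frac{dx}{(1-x)\log^2(1-x)} .
\]
Implied constants depend at most on $\theta$.

\begin{theorem}[{\cite[Theorem 2]{ARSW1}}]\
\begin{enumerate}
\item $\|k_\zeta\|_\X\sim L$, $\|d_\zeta\|_\X\sim L^{1/2}\delta^{-1}$, and
\[
\|k_{\zeta_1}-k_{\zeta_2}\|_\X\lesssim\beta(\zeta_1,\zeta_2)^{1/2}
\big(L(\zeta_1)^{1/2}+L(\zeta_2)^{1/2}\big).
\]
\item $\|k_\zeta\|_\odot\sim\log(1+L)$, $\|k_\zeta^2\|_\odot\sim L$,
$\|d_\zeta\|_\odot\sim L^{-1/2}\delta^{-1}$, and
$\|B_\zeta\|_\odot\sim L^{-1/2}$.
\item $H\in\X$, and $H(\zeta)=\log|\log(1-\zeta)|+O(1)$ for $.9<\zeta<1$.
\item $\|z^n\|_\odot\sim\|z^n\|_\X\sim\sqrt n$ for $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\ell(w)=4-\log|1-w|$. By the triangle inequality,
\begin{equation}\label{tri}
|1-xw|\sim(1-x)+|1-w|\qquad(0\le x\le1,\ w\in\mathbb D).
\end{equation}
We have $k_\zeta(z)=\kappa(\bar\zeta z)$ and
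$d_\zeta(z)=z\kappa'(\bar\zeta z)$, where
$\kappa(w)=\int_0^1(1-xw)^{-1}dx$. Since $\re\kappa\ge1/2$ and
$\kappa(w)+\log(1-w)$ is bounded, $|\kappa|\sim\ell$. By (\ref{tri}),
$|\kappa^{(j)}(w)|\lesssim|1-w|^{-j}$ for $j=1,2$. The Taylor series give
$\|k_\zeta\|_\D^2\sim L$ and $\|d_\zeta\|_\D\sim\delta^{-1}$.

We start with the upper estimates. If $\|f\|_\D\le1$ then
\[
|f(\zeta)|\lesssim L^{1/2},\qquad|f'(\zeta)|\lesssim\delta^{-1},\qquad
|f(\zeta_1)-f(\zeta_2)|^2\le\log\frac1{1-\rho^2}\le\beta .
\]
For the last of these, use the M\"obius invariance of $\|f'\|_2$ to move
$\zeta_2$ to $0$, and apply Cauchy--Schwarz. Inserting these bounds in
$(fg)(\zeta)$, $(fg)'(\zeta)$ and $(fg)(\zeta_1)-(fg)(\zeta_2)$, and using
(\ref{norms}), gives the upper estimates in (1). Those in (4) follow from
(\ref{incl}) and $\|nz^{n-1}f\|_2^2\le n\|f\|_{H^2}^2$.

For (2), let $s=|1-\bar\zeta z|$, so that $\delta/2\le s\le2$. We have
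$\|k_\zeta^2\|_\odot\le\|k_\zeta\|_\D^2\lesssim L$. Polar coordinates in the
variable $1-\bar\zeta z$ give
\[
\|k_\zeta\|_\odot\le\|k_\zeta^{1/2}\|_\D^2
\lesssim1+\int_{\delta/2}^2\frac{ds}{s(4-\log s)}\lesssim\log(1+L).
\]
Next suppose $h(0)=0$ and $|h'|\lesssim\delta^\theta s^{-1-\theta}$. Since
\[
L\le\ell(\bar\zeta z)+\log(2s/\delta)
\lesssim|k_\zeta(z)|\,(s/\delta)^{\theta/2},
\]
Proposition \ref{factor} with $f=k_\zeta$ gives
\[
\|h\|_\odot^2\lesssim L\,\|h'/k_\zeta\|_2^2
\lesssim L^{-1}\int_{\mathbb D}\delta^\theta s^{-2-\theta}\,dA\lesssim L^{-1}.
\]
This applies to $B_\zeta-\delta^\theta$ and, with $\theta=1$, to
$\delta d_\zeta$. As $\delta^\theta\lesssim L^{-1/2}$, we have all the upper
estimates in (2).

We turn to (3). The derivation of (\ref{green}) is valid for any polynomial
$u$, and it implies $\|uG'/U\|_2^2\le4\|u\|_\D^2$. Take $G=4-\log(1-rz)$, which
satisfies (\ref{pos}), and let $r\to1$. By Fatou's lemma
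$|1-z|^{-2}\ell(z)^{-2}dA$ is a Carleson measure for $\D$. Let
$d\nu=dt/(t\log^2t)$ on $(0,1/2)$, so that $\nu((0,t))=1/\log(1/t)$, and let
$\sigma=|1-z|$. By (\ref{tri}),
\[
|H'(z)|\lesssim\int\frac{d\nu(t)}{\sigma+t}\lesssim\frac1{\sigma\,\ell(z)} ;
\]
for the second inequality split the integral at $t=\sqrt\sigma$ when
$\sigma<1/4$. Hence $H\in\X$. For $.9<z<1$, (\ref{tri}) also gives
\[
H(z)=\int\log\frac1{\max(\sigma,t)}\,d\nu(t)+O(1)
=\int_\sigma^{1/2}\frac{dt}{t\log(1/t)}+O(1)=\log\log\frac1\sigma+O(1).
\]

The lower estimates come from the upper ones by applying
$|\langle h,b\rangle|\le3\|h\|_\odot\|b\|_\X$ to
\begin{gather*}
\langle k_\zeta^2,k_\zeta\rangle\sim L^2,\qquad
\langle d_\zeta,d_\zeta\rangle\sim\delta^{-2},\qquad
\langle z^n,z^n\rangle=n+1,\\
|\langle B_\zeta,d_\zeta\rangle|=\theta|\zeta|/\delta,\qquad
|\langle k_\zeta,H\rangle|=|H(\zeta)| .
\end{gather*}
The last two are used, after a rotation, for $\zeta$ real and close to $1$.
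When $|\zeta|$ is bounded away from $1$ it is enough that
$\|h\|_\odot\ge|h(0)|$.
\end{proof}

\section{Questions}

We have made no effort to optimize constants. What is the best constant in
Proposition \ref{factor}?

The proof of Lemma \ref{divide} depends on $\re G$ being harmonic for the same
energy integral that defines $\D$. Is there a substitute for that lemma in
weighted Dirichlet spaces, or in the Drury--Arveson space?

\end{document}
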